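# Weak solutions to Hibler's equations for viscous-plastic sea ice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct global weak solutions, for large data, to the two-dimensional viscous-plastic sea ice model of Hibler. The momentum balance, with its full inertia, is coupled to transport equations without diffusion for the thickness and the concentration of the ice. Open water and ridging are allowed. We assume that the viscosity is cut off from below, by a bound which grows at very large strain rates, and that the thermodynamic sources vanish where there is no ice. We also prove sequential stability and weak–strong uniqueness, and we pass to the rigid-plastic limit.

## 1. Introduction

This paper concerns the large-data existence problem for the sea ice model of Hibler [20], on which the ice component of most climate models is based. Let $\Omega\subset\mathbb R^2$ be a bounded Lipschitz domain, let $T>0$ be arbitrary, and put $Q_T=(0,T)\times\Omega$. With the density of ice set to one, the system is

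$$
\left\{\begin{aligned}
&\partial_th+\operatorname{div}(hu)=S_h,\\
&\partial_tA+\operatorname{div}(Au)=S_A-R,\qquad A\le1,\quad R\ge0,\quad R(1-A)=0,\\
&\partial_t(hu)+\operatorname{div}(hu\otimes u)=\operatorname{div}\sigma+F+S_hu,\\
&u=0\quad\text{on }\partial\Omega .
\end{aligned}\right.\tag{1.1}
$$

Here $h$ is the mean thickness, $A$ is the fraction of the surface covered by ice, and $u$ is the velocity. The multiplier $R$ describes ridging. The third equation is the conservative form of $h(\partial_tu+u\cdot\nabla u)=\operatorname{div}\sigma+F$.

The stress depends on the symmetric gradient $\mathbb Du$ and on the ice strength $P$:

$$
\sigma=\mathbb S(P,\mathbb Du),\qquad P=P(h,A)=p^*h\,e^{-c^*(1-A)},\qquad p^*,c^*>0.\tag{1.2}
$$

The function $\mathbb S:[0,\infty)\times\mathbb R^{2\times2}_{\rm sym}\to\mathbb R^{2\times2}_{\rm sym}$ is continuous. For some $\nu,L>0$ we require

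$$
|\mathbb S(P,E)|\le L(1+P+|E|^2),\tag{S1}
$$

$$
\mathbb S(P,E):E\ge\nu P(\operatorname{tr}E)_--L(1+P),\qquad
\mathbb S(P,E):E\ge\nu|E|^3-LP|\operatorname{tr}E|-L .\tag{S2}
$$

We also require that for every $M$ there be $\nu_M,L_M>0$ such that, whenever $P,\hat P\le M$,

$$
\big(\mathbb S(\hat P,\hat E)-\mathbb S(P,E)\big):(\hat E-E)\ge\nu_M\big(|\hat E-E|^2+|\hat E-E|^3\big)-L_M|\hat P-P|^2.\tag{S3}
$$

The example we have in mind is Hibler's law with an elliptic yield curve of aspect ratio $e_0$:

$$
\mathbb S=\zeta\,\mathbb LE-\frac P2I,\qquad
\mathbb LE=(\operatorname{tr}E)I+\frac2{e_0^2}\Big(E-\frac{\operatorname{tr}E}2I\Big),\qquad
\Delta=\Delta(E)=(\mathbb LE:E)^{1/2}.\tag{1.3}
$$

Ideal plasticity corresponds to $\zeta=P/(2\Delta)$. Already in [20], this viscosity is limited from above and from below. Conditions (S1)–(S3) hold for both

$$
\zeta=\max\Big\{\zeta_b(\Delta),\ \frac{P}{2\sqrt{\Delta^2+\Delta_0^2}}\Big\}\tag{1.4}
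$$

and

$$
\zeta=\zeta_b(\Delta)+\frac P{2\max\{\Delta,\Delta_0\}},\tag{1.5}
$$

where $\zeta_b(\Delta)=\zeta_0\max\{1,\Delta/\Delta_1\}$; see Proposition B.4. The constants $\zeta_0,\Delta_0>0$ may be arbitrarily small, and $\Delta_1$ arbitrarily large.

The force consists of wind stress, ocean drag, surface tilt and the Coriolis force:

$$
F=\tau(u)+h(g-f_cu^\perp),\qquad \tau(u)=\tau_a+c_w|u_w-u|\,\mathcal R(u_w-u).\tag{1.6}
$$

Here $\tau_a,u_w,g,f_c\in L^\infty(Q_T)$, $c_w>0$, and $\mathcal R$ is a rotation by an angle of at most $\pi/3$.

The state $U=(h,A)$ takes values in the convex set

$$
\mathcal K=\{(h,A):\ 0\le A\le1,\ h\ge h_*A\},
$$

where $h_*>0$ is a minimal thickness of the floes. The source $S=(S_h,S_A)(t,x,U)$ is continuous on $\overline{Q_T}\times\mathcal K$, is uniformly Lipschitz in $U$, and satisfies

$$
S(t,x,0)=0,\qquad S_A\ge0\ \text{ if }A=0,\qquad S_h\ge h_*S_A\ \text{ if }h=h_*A.\tag{1.7}
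$$

In particular $|S|\le Ch$. The purely dynamical model is the case $S=0$. Hibler's thermodynamic terms are

$$
S_h^0=Af(h/A)+(1-A)f(0),\qquad S_A^0=\frac{f(0)_+}{h_\circ}(1-A)-\frac A{2h}(S_h^0)_-,
$$

where $h_\circ>0$. If $f(s)$ and $(1+s)f'(s)$ are bounded, these terms become admissible after multiplication by the thin-ice cut-off $\min\{1,(h-h_*A)/h_*\}$.

### 1.1. A brief overview of the mathematical theory

**Sea ice.** The early work was linear. Gray [18] found that the ideal plastic law is ill posed in uniaxial divergent flow, and the nonlinear theory has mostly dealt with regularized stresses. It has developed in two directions.

*Strong solutions of the coupled system.* Liu, Thomas and Titi [23] proved local well-posedness. Brandt, Disser, Haller-Dintelmann and Hieber [5] added diffusion to the equations for $h$ and $A$. They obtained local solutions, and global ones near constant equilibria in the absence of forcing. Brandt [4] proved a local result without the diffusion. In these works the thickness stays away from zero.

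*Global solutions of the momentum equation.* Dingel and Disser [12] treated the momentum equation with cut-offs at small and large strain rates. Denk, Gmeineder and Hieber [11] studied its singular limit. Boutros, Liu, Thomas and Titi [3] considered a Voigt regularization of the elastic-viscous-plastic variant. These results do not include the transport of $h$ and $A$.

We know of no earlier global result with large data for the coupled two-dimensional system.

**Compressible fluids.** System (1.1) resembles the compressible Navier–Stokes equations with a linear pressure. The theory of Lions [21] and Feireisl [14] rests on the effective viscous flux. It was extended to the linear pressure in the plane by Plotnikov and Weigant [26] and Yu [27], and to non-monotone pressures and weakly anisotropic viscosities by Bresch and Jabin [8].

For nonlinear stresses, Mamontov [24] and Feireisl, Liao and Málek [15] use constitutive laws that make $\operatorname{div}u$ bounded or almost bounded. More general laws have been treated in the class of dissipative solutions [1, 9].

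Our starting point is the work of Burtea and Szlenk [10] on steady power-law fluids. Building on [28, 6, 7], they replace the effective flux by a comparison of local energy balances.

### 1.2. Main results

The initial data satisfy

$$
(h_0,A_0)\in\mathcal K\ \text{a.e.},\qquad \int_\Omega\big(h_0\log(e+h_0)+h_0|u_0|^2\big)\,dx<\infty.\tag{1.8}
$$

All transport equations are understood with their initial data and with test functions in $C^1_c([0,T)\times\overline\Omega)$.

**Definition 1.1.** A *weak solution with stress $\sigma$* is a quadruple $(h,A,u,R)$ with the following properties.

(i) We have $(h,A)\in\mathcal K$ a.e. and $u\in L^3(0,T;W^{1,3}_0(\Omega))$. The tensor $\sigma$ is symmetric, $|\sigma|\le C(1+h+|\nabla u|^2)$, and

$$
\mathcal E:=\operatorname*{ess\,sup}_t\int_\Omega\big(h|u|^2+h\log(e+h)\big)+\iint_{Q_T}\big(|\nabla u|^3+h|\operatorname{div}u|+|\sigma:\mathbb Du|\big)<\infty.\tag{1.9}
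$$

(ii) The first two lines of (1.1) hold, with $R\le|S_A|+|\operatorname{div}u|$. For every $b\in C^1([0,\infty))$ such that $b$ and $(1+h)b'$ are bounded,

$$
\partial_tb(h)+\operatorname{div}(b(h)u)=\big(b(h)-hb'(h)\big)\operatorname{div}u+b'(h)S_h.\tag{1.10}
$$

(iii) The momentum equation holds with initial datum $h_0u_0$, for test functions in $C_c^\infty([0,T)\times\Omega)$.

(iv) In $\mathcal D'(Q_T)$,

$$
\partial_t\frac{h|u|^2}2+\operatorname{div}\Big(\frac{h|u|^2}2u-\sigma u\Big)+\sigma:\mathbb Du\le F\cdot u+\frac12S_h|u|^2,\tag{1.11}
$$

and for a.e. $t$,

$$
\int_\Omega\frac{h|u|^2}2(t)+\int_0^t\!\!\int_\Omega\sigma:\mathbb Du\le\int_\Omega\frac{h_0|u_0|^2}2+\int_0^t\!\!\int_\Omega\Big(F\cdot u+\frac12S_h|u|^2\Big).\tag{1.12}
$$

If $\sigma=\mathbb S(P(h,A),\mathbb Du)$ a.e., we speak of a *weak solution for $\mathbb S$*.

Assumptions (1.6) and (1.7) are in force throughout.

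**Theorem 1.2.** *Let $\mathbb S$ be continuous and satisfy (S1)–(S3). For all data satisfying (1.8) there exists a weak solution for $\mathbb S$. The quantity $\mathcal E$ has a bound that depends on $\mathbb S$ only through $\nu$ and $L$.*

These solutions are compact, even when the constitutive law varies.

**Theorem 1.3.** *Let $\mathbb S_n$ be continuous functions that satisfy (S1)–(S3) with common constants and converge pointwise. Let $(h_n,A_n,u_n,R_n)$ be weak solutions for $\mathbb S_n$, with stresses $\sigma_n$ and with $\sup_n\mathcal E_n<\infty$. Suppose that*

$$
(h_{0,n},A_{0,n},h_{0,n}u_{0,n})\to(h_0,A_0,h_0u_0)\ \text{ in }L^1(\Omega),\qquad\int h_{0,n}|u_{0,n}|^2\to\int h_0|u_0|^2.\tag{1.13}
$$

*Then, along a subsequence,*

$$
(h_n,A_n)\to(h,A)\ \text{ in }L^1(Q_T),\qquad \nabla u_n\to\nabla u\ \text{ in }L^p(Q_T)\ \text{ for all }p<3,
$$

*and $(\sigma_n,R_n)\rightharpoonup(\sigma,R)$ in $L^1(Q_T)$. The limit is a weak solution with stress $\sigma$. If $\mathbb S_n\to\mathbb S$ locally uniformly, it is a weak solution for $\mathbb S$.*

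As a consequence, the upper cut-off of the viscosity can be removed.

**Theorem 1.4.** *For all data satisfying (1.8) there exists a weak solution with the rigid-plastic stress*

$$
\sigma=\zeta_b\big(\Delta(\mathbb Du)\big)\mathbb L\mathbb Du+\frac P2(\mathbb LN-I),\qquad \Delta(N)\le1,\qquad N=\frac{\mathbb Du}{\Delta(\mathbb Du)}\ \text{ where }\mathbb Du\ne0.
$$

*It is a limit of weak solutions for (1.3), (1.5) as $\Delta_0\to0$.*

Finally, weak solutions agree with regular ones as long as the latter exist.

**Theorem 1.5.** *Let $\mathbb S$ be as in Theorem 1.2. Suppose that there is a weak solution for $\mathbb S$ with $\tilde h,\tilde A,\tilde u$ Lipschitz on $\overline{Q_T}$. Then every weak solution for $\mathbb S$ with the same data coincides with it.*

**Remark 1.6.** Consider a Lipschitz solution with $\inf\tilde h>0$ for the law $\zeta=P/(2\sqrt{\Delta^2+\Delta_0^2})$, which has no lower cut-off. It also solves the system with (1.4) when $\zeta_0$ is small. Theorems 1.2 and 1.5 therefore continue it to any later time as a weak solution of that system.

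The following cases are not covered and remain open:

- a lower cut-off that is constant for all strain rates, that is $\Delta_1=\infty$, or no lower cut-off at all;
- the law (1.4) with $\max\{\Delta,\Delta_0\}$ in place of the square root, which is not strictly monotone;
- freezing at points where $h=0$, which (1.7) excludes.

### 1.3. Main ideas of the proof

The difficulty is to pass to the limit in $\sigma_n=\mathbb S(P_n,\mathbb Du_n)$. There is no effective viscous flux. The strength multiplies the deviatoric stress as well as the isotropic one, and it is bounded only in $L^\infty(0,T;L\log L)$.

Burtea and Szlenk [10] compare the limit of the local energy balances with the limit momentum equation tested by the velocity. The difference contains a defect measure. Their observation is that this measure need only be controlled outside sets of small Lebesgue measure. Monotonicity then gives convergence almost everywhere, without any higher integrability.

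We follow this plan, with two changes. First, the limit momentum equation cannot be tested with $u$, since the product of the limit stress with $\mathbb Du$ is not known to be integrable. We test it with affine fields on shrinking cylinders, as in the blow-up method of Fonseca and Müller [17]. Lebesgue differentiation takes the place of Egorov's theorem. The constant part of the affine field is the local centre-of-mass velocity, which makes its acceleration drop out. Write $\langle\cdot\rangle$ for the mean with respect to the Young measure, and mark its variables with hats. We obtain

$$
\langle\hat\sigma:(\hat E-\mathbb Du)\rangle\le0\qquad\text{a.e. in }Q_T.\tag{1.14}
$$

In open water there is no inertia to give compactness in time. There we use finite speed of propagation and Hardy's inequality.

Second, (1.14) does not show by itself that the defect vanishes. It bounds the oscillation of $\mathbb Du_n$ by a measure $y$ of the oscillation of $(h_n,A_n)$. This leads to

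$$
\partial_ty+\operatorname{div}(yu)\le C(h)\,(1+|\mathbb Du|^3)\,y,\qquad y|_{t=0}=0 .
$$

We handle the unbounded coefficient by renormalization, as is done for defect measures in [22, 25]; see also the weights of [8]. The factor $C(h)$ is removed using the bound $h\operatorname{div}u\in L^1$. This bound comes from the plastic dissipation. It ensures that little mass ever reaches a large thickness.

Theorems 1.2 and 1.3 are proved in Section 2, and Theorems 1.4 and 1.5 in Section 3. Appendix A constructs the approximate solutions. Appendix B collects the tools.

## 2. Proofs of Theorem 1.2 and Theorem 1.3

We write $L^pX$ for $L^p(0,T;X(\Omega))$. By Proposition B.4, the map $-\tau$ is monotone, and

$$
|\tau(u)|\le C(1+|u|^2),\qquad \tau(u)\cdot u\le C .
$$

Put $L'=4L/\nu$. By (S1) and (S2),

$$
|E|^2\ge L'P\quad\Longrightarrow\quad\mathbb S(P,E):E\ge\frac\nu2|E|^3-L,\qquad|\mathbb S(P,E)|\le C(1+|E|^2).\tag{2.1}
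$$

### 2.1. Approximate problems

Let $\delta\in(0,1)$. Extend $(h_0,A_0)$ by zero and mollify. By convexity, the new data $(h_{0,\delta},A_{0,\delta})$ take values in $\mathcal K$, and $\int h_{0,\delta}\log(e+h_{0,\delta})$ stays bounded. Since $C_c^\infty(\Omega)$ is dense in $L^2(h_0\,dx)$, a diagonal choice gives $u_{0,\delta}\in C_c^\infty(\Omega)$ such that (1.13) holds and $\delta\|u_{0,\delta}\|_2^2\to0$.

Let $\mathcal B:H^3_0\to H^{-3}$ be the operator of the form $\int\nabla^3u:\nabla^3v$. We solve

$$
\left\{\begin{aligned}
&\partial_th+\operatorname{div}(hu)=S_h,\\
&\partial_tA+\operatorname{div}(Au)=S_A-R,\qquad R=\Big(1-\frac{1-A}\delta\Big)_+(S_A-A\operatorname{div}u)_+,\\
&\partial_t((h+\delta)u)+\operatorname{div}(hu\otimes u)+\delta\mathcal Bu=\operatorname{div}\sigma+F+S_hu,\qquad\sigma=\mathbb S(P,\mathbb Du).
\end{aligned}\right.\tag{2.2}
$$

Note that $0\le R\le|S_A|+|\operatorname{div}u|$ and $(1-A)R\le\delta R$.

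**Proposition 2.1.** *System (2.2) has a solution with $(h,A)\in C(\overline{Q_T};\mathcal K)$ and $u\in L^\infty L^2\cap L^2H^3_0\cap L^3W_0^{1,3}$. It satisfies (1.12), with $h+\delta$ in place of $h$ in the kinetic energies and with $\delta\int_0^t\|\nabla^3u\|_2^2$ added on the left. For every $\varphi\in C_c^\infty(Q_T)$,*

$$
\iint\sigma:\nabla(\varphi u)+\delta\nabla^3u:\nabla^3(\varphi u)=\iint\frac{|u|^2}2\big((h+\delta)\partial_t\varphi+hu\cdot\nabla\varphi+S_h\varphi\big)+\varphi F\cdot u.\tag{2.3}
$$

The proof is in Appendix A. Since $h$ is bounded, Proposition B.1 gives (1.10) for all $b\in C^1$.

### 2.2. Uniform estimates

**Proposition 2.2.** *These solutions satisfy*

$$
\mathcal E+\delta\|u\|^2_{L^\infty L^2}+\delta\|u\|_{L^2H^3}^2\le C,
$$

*where $C$ is independent of $\delta$ and depends on $\mathbb S$ only through $\nu$ and $L$.*

*Proof.* Since $|S_h|\le Ch$, the mass $\int h$ is bounded. Moreover,

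$$
F\cdot u+\tfrac12S_h|u|^2\le C(1+h+h|u|^2),
$$

and $P$ is comparable to $h$. The energy inequality, the first part of (S2) and Gronwall's lemma give

$$
\operatorname*{ess\,sup}_t\int(h+\delta)|u|^2+\iint\big(\delta|\nabla^3u|^2+|\sigma:\mathbb Du|+h(\operatorname{div}u)_-\big)\le C .
$$

Take $b(h)=h\log(1+h)$ in (1.10). Then

$$
\frac d{dt}\int b(h)+\int\frac{h^2}{1+h}(\operatorname{div}u)_+\le\int h(\operatorname{div}u)_-+C\int\big(h+b(h)\big).
$$

Hence $\int b(h)$ is bounded. Since $h^2/(1+h)\ge h-1$, we also get

$$
\iint h|\operatorname{div}u|\le C+\iint|\operatorname{div}u| .
$$

The second part of (S2) now gives $\iint|\mathbb Du|^3\le C+C\iint|\mathbb Du|$. We conclude by the inequalities of Young and Korn. ∎

### 2.3. Limit passage

We treat two kinds of sequences at once: those of Theorem 1.3, for which we put $\delta_n=0$, and solutions of (2.2) with $\delta=\delta_n\to0$ and $\mathbb S_n=\mathbb S$.

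In the second case, for fixed $\varphi\ge0$, interpolation gives

$$
\delta_n\iint\nabla^3u_n:\nabla^3(\varphi u_n)\ge-C_\varphi\delta_n\int_0^T\|u_n\|_{H^3}^{3/2}\|u_n\|_{H^1}^{1/2}\ge-C_\varphi\delta_n^{1/4}.
$$

In both cases, therefore, the momentum equation and (1.11) hold up to errors that tend to zero for each fixed test function.

**Lemma 2.3.** *The conclusions of Theorem 1.3 hold for both kinds of sequences.*

This lemma contains Theorem 1.3. Together with Propositions 2.1 and 2.2, it gives Theorem 1.2.

*Proof.* We pass to subsequences without comment.

**First step: weak limits and kinetic energy.** The functions $h_n(t)$ are equi-integrable, uniformly in $n$ and $t$. By the first equation, $h_n\to h$ in $C_{\rm weak}([0,T];L^1)$. We also have $u_n\rightharpoonup u$ in $L^3W^{1,3}_0$, and

$$
(A_n,R_n,S(\cdot,U_n))\rightharpoonup(A,R,\bar S)\ \text{ in }L^1(Q_T),\qquad\tau(u_n)\rightharpoonup\bar\tau\ \text{ in }L^{3/2}(Q_T).
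$$

Here $|\bar S|\le Ch$. Put

$$
w_n=u_n-u,\qquad E_n=\mathbb Du_n,\qquad E=\mathbb Du,\qquad\lambda(t)=1+\|u(t)\|_\infty\in L^3(0,T).
$$

The embedding $W^{1,3}_0\subset C(\overline\Omega)$ is compact, and so is $L^1\subset W^{-1,3/2}$. Thus $h_n\to h$ in $C([0,T];W^{-1,3/2})$, and $h_nu_n\to hu$ in distributions. The momenta $(h_n+\delta_n)u_n$ are bounded in $L^\infty L^1$, and their time derivatives are bounded in $L^{3/2}H^{-3}$. By the Aubin–Lions lemma, $h_nu_n\to hu$ in $L^{3/2}W^{-1,3/2}$.

Expanding the square, we find that $\omega_n(t):=\int h_n|w_n|^2$ tends to zero in $L^1(0,T)$. Since $\omega_n\le C\lambda^2$, it also tends to zero in $L^{3/2}(0,T)$. Hence

$$
\iint h_n|w_n|^3\le\int_0^T\omega_n\|w_n\|_\infty\to0.\tag{2.4}
$$

It follows that, for every polynomial $\Pi$ of degree at most three,

$$
|z_n|\le Ch_n,\quad z_n\rightharpoonup z\ \text{ in }L^1(Q_T)\quad\Longrightarrow\quad z_n\Pi(u_n)\rightharpoonup z\Pi(u)\ \text{ in }L^1(Q_T).\tag{2.5}
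$$

Indeed, (2.4) allows us to replace $u_n$ by $u$. Then we use that $z_n$ is bounded in $L^\infty L^1$ and that $|\Pi(u)|\le C\lambda^3$.

Next we split the stress. Let

$$
\mathcal N_n=\{P_n>1,\ |E_n|^2<L'P_n\},\qquad Z_n=\sigma_n\mathbf 1_{\mathcal N_n},\qquad V_n=\sigma_n-Z_n .
$$

By (S1), (S2) and (2.1),

$$
|V_n|\le C(1+|E_n|^2),\qquad|Z_n|\le Ch_n,\qquad Z_n:E_n\ge-Ch_n.\tag{2.6}
$$

So $V_n\rightharpoonup V$ in $L^{3/2}$ and $Z_n\rightharpoonup Z$ in $L^1$, with $|Z|\le Ch$. Put $\sigma=V+Z$. By (2.5),

$$
\begin{aligned}
&\partial_th+\operatorname{div}(hu)=\bar S_h,\\
&\partial_t(hu)+\operatorname{div}(hu\otimes u)=\operatorname{div}\sigma+\bar\tau+h(g-f_cu^\perp)+\bar S_hu,
\end{aligned}\tag{2.7}
$$

with initial data $h_0$ and $h_0u_0$.

**Second step: open water.** Extend $h$, $u$ and $w_n$ by zero outside $\Omega$. Put $\Lambda(s,t)=|\int_s^t\lambda|$. Test the first equation of (2.7) with $(t',x')\mapsto\Gamma(|x'-x|+\Lambda(s,t'))$, where $\Gamma\ge0$ is smooth and nonincreasing. Apply Gronwall's lemma, forwards or backwards in time, and let $\Gamma$ tend to an indicator function. This gives

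$$
\int_{B(x,\rho)}h(t)\le C\int_{B(x,\rho+\Lambda(s,t))}h(s)\qquad\text{for all }s,t\in[0,T].\tag{2.8}
$$

Define

$$
K(t)=\operatorname{supp}h(t)\cup(\mathbb R^2\setminus\Omega),\qquad d(t,x)=\operatorname{dist}(x,K(t)).
$$

By (2.8), $|d(t,x)-d(s,x)|\le\Lambda(s,t)$. So $d$ is continuous, and $O=Q_T\cap\{d>0\}$ is open. Since $h=0$ a.e. in $O$, (2.4) and (2.5) give

$$
h_n(1+|u_n|^3)\to0\quad\text{in }L^1(O).\tag{2.9}
$$

**Proposition 2.4.** *We have $u_n\to u$ in $L^3_{\rm loc}(Q_T)$ and $E_n\to E$ in $L^2_{\rm loc}(O)$.*

*Proof.* We first show that $k_n(t):=\max_{K(t)}|w_n(t)|$ tends to zero in $L^3(0,T)$. Fix $\rho>0$. The function

$$
(t,x)\mapsto\int h(t,x')\,(\rho-|x'-x|)_+\,dx'
$$

is continuous. It is positive on the compact set $\{0\le t\le T,\ d=0,\ \operatorname{dist}(x,\mathbb R^2\setminus\Omega)\ge\rho\}$. The same function formed with $h_n$ converges to it uniformly. Hence, for large $n$, we have $\int_{B(x,\rho)}h_n(t)\ge c_\rho>0$ on this set.

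Apply Morrey's inequality in these balls, and use $w_n=0$ on $\partial\Omega$ at the remaining points of $K(t)$. We get

$$
k_n\le C\rho^{1/3}\|\nabla w_n\|_3+C_\rho\int h_n|w_n| .
$$

The claim follows from (2.4), since $\rho$ is arbitrary.

Now let $\epsilon\in(0,1)$ and $\theta\in C_c^\infty((0,T);[0,1])$. Choose a smooth logarithmic cut-off $\Gamma:\mathbb R\to[0,1]$ that vanishes on $(-\infty,s_0]$ for some $s_0>0$, equals $1$ on $[\epsilon,\infty)$, and satisfies $|s\Gamma'(s)|\le\epsilon$. Let $\tilde d$ be a mollification of $d$ with $|\tilde d-d|\le s_0/2$, and put $\varphi=\theta\,\Gamma(\tilde d)$. Then

$$
\varphi\in C_c^\infty(O),\qquad|\nabla\varphi|\le2\epsilon/d,\qquad\varphi=\theta\ \text{ where }d\ge2\epsilon.
$$

The function $(|w_n|-k_n)_+$ vanishes on $K(t)$. Proposition B.3 therefore yields

$$
\limsup_n\big\||w_n|\,|\nabla\varphi|\big\|_{L^3(Q_T)}\le C\epsilon,\tag{2.10}
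$$

with $C$ independent of $\epsilon$.

Test the local energy inequality with $\varphi$. By (2.6) and (2.9),

$$
\limsup_n\iint V_n:\nabla(\varphi u_n)-\tau(u_n)\cdot\varphi u_n\le0 .
$$

In $O$, the second equation of (2.7) reads $-\operatorname{div}V=\bar\tau$, and it can be tested with $\varphi u$. We subtract the resulting identity. Using (2.10), the monotonicity of $-\tau$ and $w_n\rightharpoonup0$, we obtain

$$
\limsup_n\iint\varphi\,\big(V_n-\mathbb S_n(0,E)\big):(E_n-E)\le C\epsilon.\tag{2.11}
$$

The term $\mathbb S_n(0,E)$ could be inserted because it converges strongly in $L^{3/2}$.

We estimate the factor multiplying $\varphi$ in (2.11) on three sets.

- On $\{P_n\le1\}$ it is at least $\nu_1|E_n-E|^3-Ch_n$, by (S3).
- On $\{P_n>1\}\setminus\mathcal N_n$ it is at least $c|E_n-E|^3-C(1+|E|^3)$, by (2.1) and Young's inequality.
- On $\mathcal N_n$ its absolute value is at most $C(1+|E|^2)|E_n-E|$.

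The measure of $O\cap\{P_n>1\}$ tends to zero. Consequently

$$
\limsup_n\iint_{Q_T\setminus\mathcal N_n}\varphi|E_n-E|^3\le C\epsilon .
$$

On $\mathcal N_n$ we have $|E_n|^2\le Ch_n$. By (2.9) and the bound on the mass, $\varphi(E_n-E)\mathbf 1_{\mathcal N_n}\to0$ in $L^3L^2$. Thus

$$
\limsup_n\|\varphi(E_n-E)\|_{L^3L^2}\le C\epsilon^{1/3}.
$$

Every compact subset of $O$ lies in $\{\varphi=1\}$ for a suitable $\theta$ and all small $\epsilon$. This proves the second assertion.

By (2.10) and the inequalities of Korn and Sobolev, we also have $\limsup_n\|\varphi w_n\|_{L^3(Q_T)}\le C\epsilon^{1/3}$. Finally,

$$
|(\theta-\varphi)w_n|\le k_n+C\epsilon^{1/3}\|\nabla w_n\|_3 .
$$

Letting $\epsilon\to0$ gives $\theta w_n\to0$ in $L^3(Q_T)$. ∎

In particular $\bar\tau=\tau(u)$, and $u_n\to u$ in $L^p(Q_T)$ for $p<3$. Hence $\partial_tA+\operatorname{div}(Au)=\bar S_A-R$.

**Third step: comparison of the energy balances.** Let $\langle\cdot\rangle$ denote the mean with respect to the Young measure of $(U_n,E_n,\sigma_n)$. We call its variables $\hat U=(\hat h,\hat A)$, $\hat E$ and $\hat\sigma$. Their means are $U$, $E$ and $\sigma$. By Proposition B.2,

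$$
\langle|\hat\sigma:\hat E|\rangle+\langle\hat h\,|\operatorname{tr}\hat E|\rangle+\langle|\hat E|^3\rangle\in L^1(Q_T).\tag{2.12}
$$

Put $D=\langle\hat\sigma:\hat E\rangle$. The negative parts of $\sigma_n:E_n$ are equi-integrable by (S2). Using (2.5), (2.6) and Proposition 2.4, we can pass to the limit in (1.11):

$$
\partial_t\frac{h|u|^2}2+\operatorname{div}\Big(\frac{h|u|^2}2u-\sigma u\Big)+D\le F\cdot u+\frac12\bar S_h|u|^2.\tag{2.13}
$$

**Proposition 2.5.** *We have $D\le\sigma:E$ a.e. in $Q_T$. Equivalently, (1.14) holds.*

*Proof.* In $O$ we have $\hat E=E$ almost surely, so equality holds there.

Let $z_0=(t_0,x_0)\in Q_T\setminus O$ be a Lebesgue point of $D$, $\sigma$, $h$ and $|V|^{3/2}$, and an $L^3$-Lebesgue point of $\nabla u$. Assume also that $t_0$ is a Lebesgue point of $\lambda^3$. Almost every point of $Q_T\setminus O$ has these properties. The constants below may depend on $z_0$.

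Put $\kappa=1/(8\lambda(t_0))$. For small $\ell>0$ let

$$
I=(t_0-\kappa\ell,t_0+\kappa\ell),\qquad B=B(x_0,\ell).
$$

Then $\int_I\lambda\le\ell/2$. Denote averages by $(\cdot)_B$ and $(\cdot)_I$. Averaging (2.8) over $s\in I$ gives

$$
\sup_{t\in I}\,(h(t))_B\le C.\tag{2.14}
$$

Let $\theta\in C_c^\infty(I)$ and $\chi\in C_c^\infty(B)$ be rescalings of fixed nonnegative bump functions, with $\chi>0$ on $B(x_0,3\ell/4)$. Since $d(t,x_0)\le\ell/2$ on $\bar I$, the continuous function $\int\chi h(t)$ is positive there. With $\Xi=\nabla u(z_0)$, define

$$
c(t)=\frac{\int\chi h\,\big(u-\Xi(x-x_0)\big)\,dx}{\int\chi h\,dx},\qquad v=c(t)+\Xi(x-x_0),\qquad w=u-v.
$$

By (2.7), $c\in W^{1,1}(I)$. By construction, $\int\chi hw\,dx=0$. So $|w|$ is bounded on $B$ by the oscillation of $w$, and Morrey's inequality gives

$$
\|w(t)\|_{L^\infty(B)}\le C\ell\,G(t),\qquad G(t)^3:=\big(|\nabla u(t)-\Xi|^3\big)_B.\tag{2.15}
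$$

Moreover $(G^3)_I\to0$ as $\ell\to0$.

From (2.13), subtract the momentum equation multiplied by $v$, and add the first equation of (2.7) multiplied by $|v|^2/2$. This is legitimate because $h$ and $hu$ belong to $L^\infty L^1$. We get

$$
\partial_t\frac{h|w|^2}2+\operatorname{div}\Big(\frac{h|w|^2}2u-\sigma w\Big)+D-\sigma:\Xi\le F\cdot w+\frac12\bar S_h|w|^2-hw\cdot(c'+\Xi u).
$$

Test this with $\theta\chi$. The term containing $c'$ vanishes, since $\int\chi hw\,dx=0$. The first derivatives of $\theta\chi$ are bounded by $C/\ell$. Using (2.14), (2.15) and $|\sigma|\le|V|+Ch$, we obtain

$$
\frac1{|I||B|}\iint\theta\chi\,(D-\sigma:\Xi)\le C\Big(\ell G^2\lambda+G\big(1+(|V|)_B\big)+\ell G\lambda^2\Big)_I .
$$

By Hölder's inequality the right side tends to zero with $\ell$. The left side tends to a positive multiple of $(D-\sigma:E)(z_0)$. ∎

**Fourth step: strong convergence.** For a scalar or vector $X$, write $[X]=\min\{|X|,|X|^2\}$. We first extend (S3) to the case where only one of the two states is bounded.

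**Proposition 2.6.** *Let $U,\hat U\in\mathcal K$ with $h\le M$, and put $P=P(U)$, $\hat P=P(\hat U)$. For all symmetric $E$ and $\hat E$,*

$$
\big(\mathbb S(\hat P,\hat E)-\mathbb S(P,E)\big):(\hat E-E)\ge c_M|\hat E-E|^2-C_M(1+|E|^3)\,[\hat U-U].\tag{2.16}
$$

*The constants depend on $\mathbb S$ only through those in (S1)–(S3).*

*Proof.* By (1.2), $[\hat P-P]\le C_M[\hat U-U]$. If $\hat P\le P+1$, then $|\hat P-P|^2\le C_M[\hat P-P]$, and (S3) gives the claim.

Suppose that $\hat P>P+1$. Then $1\le\hat P\le C_M[\hat P-P]$. Set $a=|\hat E|$ if $|\hat E|^2\ge L'\hat P$, and $a=0$ otherwise. By (S1), (S2) and (2.1),

$$
\mathbb S(\hat P,\hat E):\hat E\ge\frac\nu2a^3-2L\hat P,\qquad|\hat E|^2+|\mathbb S(\hat P,\hat E)|\le C(a^2+\hat P).
$$

Also $|\mathbb S(P,E)|\le C_M(1+|E|^2)$. By Young's inequality, the left side of (2.16) is at least

$$
\tfrac\nu4a^3-C_M(1+|E|^3)\hat P .
$$

It remains to note that $|\hat E-E|^2\le Ca^3+C(1+|E|^3)\hat P$. ∎

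Apply (2.16) to $\mathbb S_n$ and to the pairs $(U_n,E_n)$ and $(U,E)$. Since $\mathbb S_n(P,E)$ converges a.e., the inequality passes to the Young measure. Take the mean, and use Proposition 2.5 and $\langle\hat E-E\rangle=0$. With $q=\langle[\hat U-U]\rangle$, we find

$$
\langle|\hat E-E|^2\rangle\le C_M(1+|E|^3)\,q\qquad\text{on }\{h\le M\}.\tag{2.17}
$$

Next we show that $h$ is renormalized. Write $\hat S=S(t,x,\hat U)$. The limit of (1.10) is

$$
\partial_t\langle b(\hat h)\rangle+\operatorname{div}\big(\langle b(\hat h)\rangle u\big)=\big\langle(b(\hat h)-\hat hb'(\hat h))\operatorname{tr}\hat E+b'(\hat h)\hat S_h\big\rangle.\tag{2.18}
$$

We use the truncations $T_k(s)=kT_1(s/k)$ of [14]. Here $T_1$ is smooth and concave, $T_1(s)=s$ for $s\le1$, and $T_1(s)=2$ for $s\ge3$. Let $z_k=\langle T_k(\hat h)\rangle$, and let $s_k$ be the right side of (2.18) for $b=T_k$. Then $z_k\to h$ a.e. By (2.12),

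$$
|s_k-\bar S_h|\le C\big\langle\hat h\,(1+|\operatorname{tr}\hat E|)\,\mathbf 1_{\hat h>k}\big\rangle\to0\quad\text{in }L^1(Q_T).\tag{2.19}
$$

Apply Proposition B.1 to $z_k$ and let $k\to\infty$. It follows that $h$ satisfies (1.10) with the source $\bar S_h$. The bounded functions $A_n$ and $A$ are renormalized by Proposition B.1 directly.

We measure the oscillation of $U_n$ with the functions

$$
\eta(U)=\frac1{1+h}+A^2,\qquad\beta(U)=\eta(U)-U\cdot\nabla\eta(U)=\frac{1+2h}{(1+h)^2}-A^2.\tag{2.20}
$$

Define

$$
y=\langle\eta(\hat U)\rangle-\eta(U)=\Big\langle\frac{(\hat h-h)^2}{(1+\hat h)(1+h)^2}+(\hat A-A)^2\Big\rangle .
$$

Then $0\le y\le2$, and $q\le C_My$ on $\{h\le M\}$.

Subtract the renormalized equations for $U$ from the limits of those for $U_n$. Since $A_nR_n\rightharpoonup R$, we obtain $\partial_ty+\operatorname{div}(yu)=Y$, where $Y\in L^1(Q_T)$ is given by

$$
\begin{aligned}
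Y={}&\big\langle(\beta(\hat U)-\beta(U))\operatorname{tr}(\hat E-E)\big\rangle+\big\langle\beta(\hat U)-\beta(U)\big\rangle\operatorname{div}u\\
&+\big\langle(\nabla\eta(\hat U)-\nabla\eta(U))\cdot\hat S\big\rangle-2(1-A)R .
\end{aligned}
$$

The initial value of $y$ is zero, by (1.13).

Let $\Phi$ be $\beta$ or a component of $\nabla\eta$. It is bounded on $\mathcal K$ together with its first two derivatives. Therefore

$$
\begin{aligned}
|\Phi(\hat U)-\Phi(U)-\nabla\Phi(U)\cdot(\hat U-U)|&\le C[\hat U-U],\\
|\Phi(\hat U)-\Phi(U)|^2+|\Phi(\hat U)-\Phi(U)|\,|\hat U-U|&\le C[\hat U-U].
\end{aligned}\tag{2.21}
$$

In the third term of $Y$, split $\hat S=S(U)+(\hat S-S(U))$. The last term of $Y$ is nonpositive. Using $\langle\hat U-U\rangle=0$, (2.21) and (2.17), we arrive at

$$
Y\le C_M(1+|E|^3)\,y\qquad\text{on }\{h\le M\}.\tag{2.22}
$$

To remove the restriction $h\le M$, we use the weight

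$$
m_k=(2z_k-h)_+ .
$$

It is bounded by $4k$, it vanishes where $h\ge4k$, and it tends to $h$ a.e. as $k\to\infty$. Apply Proposition B.1 to $(2z_k-z_j)_+$ and let $j\to\infty$. By (2.19),

$$
\partial_tm_k+\operatorname{div}(m_ku)=\tilde s_k,\qquad|\tilde s_k|\le|2s_k-\bar S_h| .
$$

Now apply Proposition B.1 to the pair $(m_k,y)$ and integrate over $\Omega$. For $\epsilon>0$ and a.e. $t$, (2.22) gives

$$
\begin{aligned}
\int\frac{m_k\,y}{y+\epsilon}(t)&=\int_0^t\!\!\int\frac{\tilde s_k\,y}{y+\epsilon}+\frac{\epsilon\, m_k}{(y+\epsilon)^2}\,(Y-y\operatorname{div}u)\\
&\le\int_0^t\!\!\int|\tilde s_k|\mathbf 1_{y>0}+C_k\iint(1+|E|^3)\frac{\epsilon y}{(y+\epsilon)^2}.
\end{aligned}
$$

The last integral tends to zero as $\epsilon\to0$, by dominated convergence. Then let $k\to\infty$, using Fatou's lemma, (2.19) and $|\bar S_h|\le Ch$. We obtain

$$
\int h\,\mathbf 1_{y>0}(t)\le C\int_0^t\!\!\int h\,\mathbf 1_{y>0}.
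$$

By Gronwall's lemma, $y=0$ a.e. on $\{h>0\}$. On $\{h=0\}$ we have $\hat h=0$ almost surely. Hence $\hat A=0$ there as well, by the definition of $\mathcal K$.

Thus $\hat U=U$ almost surely, and (2.17) gives $\hat E=E$. So $U_n$ and $E_n$ converge in measure. The uniform bounds and Korn's inequality give the strong convergences stated in Theorem 1.3.

It remains to check Definition 1.1. We now have

$$
\bar S=S(\cdot,U),\qquad R(1-A)=0,\qquad D=\sigma:\mathbb Du .
$$

The bounds on $R$ and $\sigma$ pass to the limit, and (1.9) follows from (2.12) and Fatou's lemma. The equations and (1.10) have been obtained above, and (2.13) is (1.11). Inequality (1.12) follows from Fatou's lemma and Proposition B.2, since $\tau(u_n)\cdot u_n\le C$.

Finally, if $\mathbb S_n\to\mathbb S$ locally uniformly, then $\sigma_n\to\mathbb S(P,\mathbb Du)$ in measure. This completes the proof of Lemma 2.3. ∎

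## 3. Proofs of Theorem 1.4 and Theorem 1.5

### 3.1. The rigid-plastic limit

Let $\mathbb S_n$ be given by (1.3) and (1.5) with $\Delta_0=1/n$. These functions converge pointwise. By Proposition B.4, they satisfy (S1)–(S3) with common constants. Theorem 1.2 provides weak solutions with bounded $\mathcal E_n$, and Theorem 1.3 applies to them. With $E_n=\mathbb Du_n$, their stresses are

$$
\sigma_n=\zeta_b(\Delta(E_n))\,\mathbb LE_n+\frac{P_n}2(\mathbb LN_n-I),\qquad N_n=\frac{E_n}{\max\{\Delta(E_n),1/n\}} .
$$

Since $\Delta(\cdot)$ is a norm and $\Delta(N_n)\le1$, a subsequence of $N_n$ converges weakly-$*$ to some $N$ with $\Delta(N)\le1$. We have $E_n\to\mathbb Du$ in $L^2$ and, along a subsequence, a.e. Hence $N=\mathbb Du/\Delta(\mathbb Du)$ where $\mathbb Du\ne0$. As $P_n\to P$ in $L^1$, the weak limit of $\sigma_n$ has the required form. ∎

### 3.2. Weak–strong uniqueness

We use the relative energy method; see for instance [16]. Tildes mark the quantities belonging to the Lipschitz solution. Put $w=u-\tilde u$ and $q=[U-\tilde U]$.

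Distinguishing the cases $h\le2\|\tilde h\|_\infty+2$ and $h>2\|\tilde h\|_\infty+2$, we see that for every $\epsilon>0$,

$$
|U-\tilde U|\,|w|\le\epsilon|w|^2+C_\epsilon\big(q+h|w|^2\big).\tag{3.1}
$$

The field $\tilde u$ is an admissible test function in the momentum equation, by approximation with bounded, a.e. convergent derivatives. We combine (1.12) with three identities: the momentum equation tested with $\tilde u$, the equation for $h$ tested with $|\tilde u|^2/2$, and

$$
\int\tilde\sigma:\mathbb Dw=\int\big(\tilde F-\tilde h(\partial_t\tilde u+\tilde u\cdot\nabla\tilde u)\big)\cdot w .
$$

Since $-\tau$ is monotone, the result is

$$
\int\frac{h|w|^2}2(t)+\int_0^t\!\!\int(\sigma-\tilde\sigma):\mathbb Dw\le C\int_0^t\!\!\int\big(h|w|^2+|h-\tilde h||w|\big).
$$

By (2.16), (3.1) and the inequalities of Korn and Poincaré,

$$
\int h|w|^2(t)+c\int_0^t\|w\|_{H^1}^2\le C\int_0^t\!\!\int\big(h|w|^2+q\big).\tag{3.2}
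$$

With $\eta$ and $\beta$ from (2.20), put

$$
y=\eta(U)-\eta(\tilde U)-\nabla\eta(\tilde U)\cdot(U-\tilde U),\qquad J=\nabla\eta(U)-\nabla\eta(\tilde U),\qquad J_0=\nabla^2\eta(\tilde U)(U-\tilde U).
$$

Since $\tilde h$ is bounded, $y$ is comparable to $q$. The equations for $U$, $\eta(U)$ and $\tilde U$ give

$$
\begin{aligned}
\partial_ty+\operatorname{div}(yu)={}&\big(\beta(U)-\beta(\tilde U)\big)\operatorname{div}w+y\operatorname{div}\tilde u+(J-J_0)\cdot(\partial_t\tilde U+\tilde u\cdot\nabla\tilde U)\\
&+J\cdot\big(S-\tilde S-(U-\tilde U)\operatorname{div}\tilde u\big)-J_0\cdot(w\cdot\nabla\tilde U)-2(A-\tilde A)(R-\tilde R).
\end{aligned}
$$

The last term is nonpositive, because $(A-\tilde A)(R-\tilde R)=R(1-\tilde A)+\tilde R(1-A)$. By (2.21) and (3.1),

$$
\int q(t)\le C\int_0^t\Big(\|w\|_{H^1}^2+\int\big(q+h|w|^2\big)\Big).
$$

Together with (3.2) and Gronwall's lemma, this gives $q=0$ and $w=0$. The equation for $A$ then gives $R=\tilde R$. ∎

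## Appendix A. Construction of approximate solutions

We prove Proposition 2.1. Constants may depend on $\delta$. Write $\varrho=h+\delta$. Let $X_m\subset C_c^\infty(\Omega)^2$ be increasing finite-dimensional spaces that contain $u_{0,\delta}$ and whose union is dense in $H^3_0$.

*The Galerkin system.* Given $v\in C([0,T];X_m)$, solve the first two equations of (2.2), with velocity $v$, along characteristics:

$$
\dot h=S_h-h\operatorname{div}v,\qquad\dot A=S_A-A\operatorname{div}v-R .
$$

The right side is locally Lipschitz in $(h,A)$ and has linear growth. By (1.7) and the definition of $R$, we have $\dot A\ge0$ at $A=0$, $\dot A\le0$ at $A=1$, and $\dot h\ge h_*\dot A$ at $h=h_*A$. So $\mathcal K$ is invariant. The solution is continuous and depends continuously on $v$. The mass $\int h$ is bounded independently of $v$.

Next let $u:[0,T]\to X_m$, with $u(0)=u_{0,\delta}$, solve

$$
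\int(\varrho\,\partial_tu+hv\cdot\nabla u)\cdot\phi+\delta\nabla^3u:\nabla^3\phi+\mathbb S(P,\mathbb Du):\nabla\phi=\int F(h,u)\cdot\phi\qquad\text{for all }\phi\in X_m.
$$

This Carathéodory system has a local solution. The solution is unique, because $\mathbb S(P,\cdot)$ and $-\tau$ are monotone. Taking $\phi=u$ gives

$$
\frac d{dt}\int\frac{\varrho|u|^2}2+\delta\|\nabla^3u\|_2^2+\int\sigma:\mathbb Du=\int F\cdot u+\frac12S_h|u|^2.\tag{A.1}
$$

By (S2), $u$ is global and is bounded in $L^\infty L^2\cap L^2H^3_0$, independently of $v$ and $m$. On bounded sets of $v$, the derivative $\partial_tu$ is bounded. So the map $v\mapsto u$ is continuous and compact, and it has a fixed point $u_m$ by Schauder's theorem.

*The limit $m\to\infty$.* The fields $u_m$ are bounded in $L^2C^{1,1/2}$, and by interpolation in $L^3W^{1,3}_0$. The characteristic equations show that the functions $(h_m,A_m)$ are bounded and equicontinuous. A subsequence therefore converges uniformly.

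For $\phi\in\bigcup X_m$, the functions $t\mapsto\int\varrho_mu_m\cdot\phi$ are equicontinuous. Hence $\varrho_mu_m$, and with it $u_m$, converges in $C_{\rm weak}([0,T];L^2)$. The embedding $H^3_0\subset C^1(\overline\Omega)$ is compact, so $u_m\to u$ in $L^2(0,T;C^1(\overline\Omega))$.

Along a subsequence, all nonlinear terms converge a.e. and are equi-integrable. This gives (2.2). The energy inequality follows from (A.1) by lower semicontinuity.

*The local energy identity.* Let the subscripts $0$ and $1$ denote values at the times $t$ and $t+s$. Then

$$
(\varrho_1u_1-\varrho_0u_0)\cdot(u_1+u_0)=\varrho_1|u_1|^2-\varrho_0|u_0|^2+(\varrho_1-\varrho_0)\,u_0\cdot u_1 .
$$

Multiply by $\varphi/(2s)$ and integrate. By (2.2),

$$
\partial_t(\varrho u)\in L^2H^{-3}+L^{3/2}W^{-1,3/2},\qquad\partial_t\varrho\in L^3W^{-1,3}.
$$

As $s\to0$, we have $u_1\to u$ in $L^2H^3_0\cap L^3W^{1,3}_0$ and $u_0\cdot u_1\to|u|^2$ in $L^{3/2}W_0^{1,3/2}$. In terms of the corresponding duality pairings, we obtain

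$$
\int_0^T\big(\partial_t(\varrho u),\varphi u\big)\,dt=-\frac12\iint\varrho|u|^2\partial_t\varphi+\frac12\int_0^T\big(\partial_t\varrho,\varphi|u|^2\big)\,dt .
$$

Substituting the equations (2.2) gives (2.3). ∎

## Appendix B. Functional analysis tools

The first statement is the standard consequence of the commutator lemma of DiPerna and Lions [13, Lemma II.1], applied after extension by zero.

**Proposition B.1.** *Let $u\in L^1(0,T;W^{1,1}_0(\Omega))$. Let $z\in L^\infty(Q_T;\mathbb R^k)$ solve $\partial_tz_i+\operatorname{div}(z_iu)=s_i$, with $s_i\in L^1(Q_T)$ and bounded initial datum $z^0$. Then, for every $\Phi\in C^1(\mathbb R^k)$,*

$$
\partial_t\Phi(z)+\operatorname{div}(\Phi(z)u)=\big(\Phi(z)-z\cdot\nabla\Phi(z)\big)\operatorname{div}u+\nabla\Phi(z)\cdot s,
$$

*with initial datum $\Phi(z^0)$. For $k=1$, by approximation, $z_+$ solves the continuity equation with source $s\mathbf 1_{z>0}$.*

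The second is the fundamental theorem on Young measures [2], with its usual corollaries.

**Proposition B.2.** *A bounded sequence $z_n$ in $L^1(Q_T;\mathbb R^k)$ has a subsequence that generates a family of probability measures with the following properties. If $\Phi$ is a Carathéodory function and the negative parts of $\Phi(\cdot,z_n)$ are equi-integrable, then*

$$
\iint\langle\Phi(\cdot,\hat z)\rangle\le\liminf_n\iint\Phi(\cdot,z_n).
$$

*If $\Phi(\cdot,z_n)$ is equi-integrable, it converges weakly in $L^1$ to $\langle\Phi(\cdot,\hat z)\rangle$. A component of $z_n$ converges in measure if and only if its marginal is a.e. a Dirac mass.*

We also use Morrey's inequality in a disc $B$ of radius $\ell$:

$$
\operatorname{osc}_Bv\le C_p\,\ell\,\big(|\nabla v|^p\big)_B^{1/p},\qquad p>2 .
$$

It implies the following known form of Hardy's inequality; see [19].

**Proposition B.3.** *If $v\in W^{1,3}(\mathbb R^2)$ vanishes on a nonempty closed set $K$, then*

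$$
\|v/\operatorname{dist}(\cdot,K)\|_{L^3(\mathbb R^2\setminus K)}\le C\|\nabla v\|_3
$$

*with an absolute constant $C$.*

*Proof.* Apply Morrey's inequality with $p=5/2$ in $B(x,2\operatorname{dist}(x,K))$. It gives

$$
|v(x)|\le C\operatorname{dist}(x,K)\,\big(\mathcal M|\nabla v|^{5/2}(x)\big)^{2/5},
$$

where $\mathcal M$ is the maximal operator. This operator is bounded on $L^{6/5}$. ∎

It remains to check the examples.

**Proposition B.4.** *The stress (1.3), with the viscosity (1.4) or (1.5), satisfies (S1)–(S3). For (1.5) the constants are uniform in $\Delta_0\le1$. The map $-\tau$ is monotone, $|\tau(u)|\le C(1+|u|^2)$, and $\tau(u)\cdot u\le C$.*

*Proof.* Put $\phi(P,\Delta)=\zeta\Delta$. Then $\phi\le\zeta_b\Delta+P/2$, which gives (S1). In both cases,

$$
\mathbb S:E=\phi\Delta-\frac P2\operatorname{tr}E,\qquad\phi\Delta\ge\max\Big\{\frac{\zeta_0}{\Delta_1}\Delta^3,\ \frac P2(\Delta-\Delta_0)\Big\}.
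$$

Since $\Delta\ge|\operatorname{tr}E|$, this gives (S2).

The function $\mathbb S$ is Lipschitz in $P$, uniformly in $E$ and $\Delta_0$. By Young's inequality, it suffices to prove (S3) for $\hat P=P\le M$. For the scalar product defined by $\mathbb L$, the derivative of $E\mapsto\phi E/\Delta$ is symmetric, with eigenvalues $\phi/\Delta$ and $\partial_\Delta\phi$. We claim that both are at least $c_M(1+\Delta)$. Integration along the segment from $E$ to $\hat E$ then gives (S3).

For $\phi/\Delta$, the claim follows from $\zeta\ge\zeta_b$. For (1.5), the function $\phi-\zeta_b\Delta$ is nondecreasing, so the claim holds uniformly in $\Delta_0$. For (1.4), it holds where the maximum equals $\zeta_b$. Elsewhere we have $2\zeta_0\sqrt{\Delta^2+\Delta_0^2}\le P\le M$. There $\Delta$ is bounded, and

$$
\partial_\Delta\phi=\frac{P\Delta_0^2}{2(\Delta^2+\Delta_0^2)^{3/2}}\ge\frac{4\zeta_0^3\Delta_0^2}{M^2}.
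$$

Finally, let $\alpha$ be the angle of $\mathcal R$. In the orthonormal frame defined by $v$ and $v^\perp$, the derivative of $v\mapsto|v|\mathcal Rv$ has the quadratic form

$$
|v|\big((2\xi_1^2+\xi_2^2)\cos\alpha+\xi_1\xi_2\sin\alpha\big).
$$

It is nonnegative for $|\alpha|\le\pi/3$. The growth bound on $\tau$ is clear, and $\cos\alpha\ge1/2$ gives $\tau(u)\cdot u\le C-c|u|^3$. ∎
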